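\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\medskip{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\em Proof\/}. }
\newcommand{\fin}{\hfill$\blacksquare$\smallskip}

\begin{document}

\title[Integrability by functions of one variable]
{On integrability of spectral problems\\ by functions of one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-gap operators are the only scalar ordinary differential operators whose spectral problem is integrable in quadratures for all values of the parameter. We determine what is gained if, besides quadratures, one admits all analytic functions of one variable, nested to any finite depth. For the Schr\"odinger equation the only additional potentials are, up to shifts, the Darboux transforms of $ax$, $ax^{-2}$ and $ax^{-2/3}-\frac{5}{36}x^{-2}$. For operators of arbitrary order there are four explicit families. The coefficients are only assumed to be analytic.
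\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Finite-gap integration, developed in the 1970s by Novikov, Dubrovin, Its, Matveev, Krichever and others \cite{DMN,Kr}, applies to a spectral problem
\begin{equation}\label{L}
\widehat L\Psi\equiv\Psi^{(n)}+u_2(x)\,\Psi^{(n-2)}+\dots+u_n(x)\,\Psi=\lambda\,\Psi,\qquad n\ge2,
\end{equation}
whenever $\widehat L$ commutes with an operator of order prime to $n$. We call such $\widehat L$ {\em finite-gap\/}; the spectral curve may be singular. Elimination of derivatives then gives a fundamental system of the form
\begin{equation}\label{quad}
\Psi=\exp\int w(x;\lambda)\,dx,
\end{equation}
where $w$ is algebraic in $\lambda$ over the functions of $x$ \cite[Theorem 6]{Br}.

In 1919 Drach \cite{Dr} reached this class for $n=2$ by requiring integrability in quadratures for all $\lambda$, and asserted that there are no other cases. Brezhnev \cite{Br,Br2} recast the subject in Picard--Vessiot terms, showed that the finite-gap Galois groups are diagonal, and proposed that this is the only class solvable without special functions. A converse of this kind is due to Braverman, Etingof and Gaitsgory \cite{BEG}: the Galois group at generic $\lambda$ is reductive, and it is triangular exactly for finite-gap operators. Later work describes the finite-gap Picard--Vessiot fields \cite{MRZ} and Liouvillian solutions at isolated values of $\lambda$ \cite{AMW}.

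These results say nothing about formulas such as $\mathrm{Ai}(x+\lambda)$ or $\sqrt x\,I_\nu(x\sqrt\lambda)$, in which one special function serves all values of $\lambda$. The known obstructions to such formulas do not apply either. Ostrowski's method \cite{Os} requires a function satisfying no algebraic partial differential equation, whereas for $n=2$ we always have $(\Psi_{xx}/\Psi)_\lambda=1$. Khovanskii's theory \cite{Kh} allows compositions but rests on monodromy, and $\Psi$ may be entire. The recent paper \cite{ZR} excludes holonomic functions of algebraic arguments for one particular potential.

\subsection{Outline and motivation}

We solve Drach's problem, for every $n$, when {\em all\/} analytic functions of one variable are admitted as special functions, with arbitrary previously constructed arguments. The answer is stated in \S\,2. In \S\,3 we show that such formulas can lower a semisimple Galois group only if the system is a pull-back of a system in one variable by a map algebraic in $\lambda$. In \S\,4 this map is realized as a covering of algebraic curves, and in \S\,5 the coverings are listed by counting the zeros of their $x$-derivative. Examples occupy \S\,6.

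Several tools are borrowed. The jet argument of \S\,3.2 is a form of the isomonodromy alternative in parameterized Picard--Vessiot theory \cite{CS}. The use of K\"ahler differentials in \S\,3.4 follows Ax \cite{Ax}; see \cite{BCFN} for connections on algebraic varieties. Pull-backs were classified for the Painlev\'e equations by Ohyama and Okumura \cite{OO} and for irregular Garnier systems by Diarra and Loray \cite{DL}, whose irregular Euler characteristic we use. Those classifications concern rank two and deformations in all isomonodromic times. Here the rank is arbitrary and only $x$ varies.

\section{Integrability by superpositions}

\subsection{Representable functions}

All functions are complex analytic, and all statements are local: a domain may be replaced by any smaller one. For a nonconstant $\xi(x,\lambda)$ put $D_\xi=\xi_\lambda\partial_x-\xi_x\partial_\lambda$. We call a function {\em representable\/} if it is obtained from $x$, $\lambda$ and constants by finitely many of the following operations: arithmetic, differentiation, solving an algebraic equation, and passing from functions $\xi,e$ already constructed to any solution $f$ of
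\begin{equation}\label{op}
D_\xi f=e.
\end{equation}
For $e=0$ this gives $f=\F(\xi)$ with $\F$ arbitrary. For $\xi=\lambda$ and $\xi=x$ it gives quadratures in $x$ and in $\lambda$. The coefficients $u_j(x)$ are themselves representable, so the notion involves no choice of a base field.

We call $\widehat L$ a {\em Darboux transform\/} of $\widehat M$ if $\widehat L\widehat S=\widehat S\widehat M$ for some nonzero differential operator $\widehat S$ in $x$.

\subsection{The Schr\"odinger equation}\leavevmode

\head{Theorem 1} {\em The equation $\Psi''-u(x)\Psi=\lambda\Psi$ has a nonzero representable solution $\Psi(x,\lambda)$ if and only if $u$ is finite-gap or, after a translation of $x$, is a Darboux transform of one of the potentials}
\begin{equation}\label{pot}
ax+b,\qquad \frac{a}{x^2}+b,\qquad \frac{a}{x^{2/3}}-\frac{5}{36\,x^2}+b\qquad(a,b\in\C).
\end{equation}

The third potential is a degenerate member of the family studied by Stillinger \cite{St}. Theorem 1 is the case $n=2$ of the next statement.

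\subsection{Operators of arbitrary order}

Write $\partial=\partial_x$ and let $r\ge2$. Consider the following operators $\widehat L_0$ of order $r$:
\begin{align*}
&\text{(A)}&&\partial^r+a_2\partial^{r-2}+\dots+a_r+a\,x;\\
&\text{(B)}&&x^{-r}\prod_{i=0}^{r-1}(x\partial-\beta_i),\qquad \sum\beta_i=\frac{r(r-1)}2;\\
&\text{(C)}&&x^{-r}\prod_{i=0}^{r-1}(x\partial-\beta_i)+a\,x^{-r/(r+1)},\qquad\beta_i=\frac{2ri+r-1}{2(r+1)};\\
&\text{(D)}&&\partial\,(\partial^3-4u\,\partial-2u'),\qquad r=4,\quad u\text{ from \eqref{pot}}.
\end{align*}
The first two are the generalized Airy and Bessel operators of the bispectral problem \cite{DG,BHY}.

\head{Theorem 2} {\em For an operator \eqref{L} with analytic coefficients the following are equivalent.
\begin{itemize}
\item[(a)] Equation \eqref{L} has a nonzero representable solution.
\item[(b)] It has a fundamental system of representable solutions.
\item[(c)] Either $\widehat L$ is finite-gap or, after a translation of $x$, it is a Darboux transform of $p(\widehat L_0)$, where $p$ is a polynomial and $\widehat L_0$ is one of {\rm (A)--(D)}.
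\end{itemize}
In the last case the coefficients of $\widehat S$ can be chosen algebraic over the field generated by $x$, the $u_j$ and their derivatives.}

\smallskip\noindent{\em Proof of\/} (c)$\Rightarrow$(b)$\Rightarrow$(a). For finite-gap operators use \eqref{quad}. In cases (A) with $a\ne0$, (B) and (C), the equation $\widehat L_0\Psi=\nu\Psi$ has fundamental systems of the respective forms
$$
\F\Big(x-\frac\nu a\Big),\qquad \F\big(x\,\nu^{1/r}\big),\qquad
x^{\beta_0}\F\Big(\nu^{1/(r+1)}\Big(x^{r/(r+1)}-\frac a\nu\Big)\Big).
$$
Case (A) with $a=0$ is solved by exponentials. The third formula holds with $\F^{(r)}(t)=(1+1/r)^r\,t\,\F(t)$, because in the variable $y=x^{r/(r+1)}$ the operator (C) reads
\begin{equation}\label{Cy}
x^{-\beta_0}\widehat L_0\,x^{\beta_0}=y^{-1}\big((1+1/r)^{-r}\partial_y^r+a\big).
\end{equation}
For (D), let $\psi''=(u+\mu)\psi$ and $\chi''=(u-\mu)\chi$. Then
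\begin{equation}\label{prod}
(\partial^3-4u\partial-2u')\,\psi\chi=2\mu\,(\psi\chi'-\psi'\chi),\qquad \widehat L_0\,\psi\chi=-4\mu^2\,\psi\chi .
\end{equation}
For $\mu\ne0$ the function $\psi\chi$ and its first three derivatives determine $\psi\chi$, $\psi'\chi$, $\psi\chi'$, $\psi'\chi'$ linearly. Hence (D) with $\nu=-4\mu^2$ is the tensor product of these two Schr\"odinger equations.

Letting $\nu$ run over the roots of $p(\nu)=\lambda$, we get a fundamental system for $p(\widehat L_0)$. Since $\ker\widehat S$ has finite dimension, $\widehat S$ maps it to a fundamental system for $\widehat L$ at all but finitely many $\lambda$. Finally, (b)$\Rightarrow$(a) is trivial. \fin

The implication (a)$\Rightarrow$(c) is proved in \S\,3--5.

\section{Galois groups under superpositions}

\subsection{Towers}

We work in an algebraic closure $\mathcal U$ of the field of meromorphic functions on a bidisc. A bar denotes algebraic closure. Let $K\subset\mathcal U$ be the algebraic closure of the differential field generated by $\C$, $x$ and the $u_j$, and put $k=\overline{K(\lambda)}$. A subfield of $\mathcal U$ is {\em admissible\/} if it contains $k$, is algebraically closed, and is stable under $\partial_x$ and $\partial_\lambda$.

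An extension $E\subset F$ of admissible fields is a {\em step along\/} a nonconstant $\eta\in E$ if $F$ is algebraic over a field generated over $E$ by elements $f$ with $D_\eta f\in E$. A {\em tower\/} is a finite chain of steps starting at $k$.

Adjoining a solution of $D_\eta f=e$ with all its derivatives is a step. Indeed, complete $\eta$ to a coordinate system by $x$ or $\lambda$. The two coordinate derivations preserve $E$ and commute, and one of them is proportional to $D_\eta$. So the derivatives of $f$ with respect to the other one satisfy equations of the same kind. Thus every representable function lies in a tower.

We use some standard facts of Picard--Vessiot theory \cite{Ko}, \cite[Ch.\,1]{PS}. Let $E\subset F$ be algebraically closed fields with one derivation $D$, and let a linear system over $E$ have Galois groups $H$ over $E$ and $H'$ over $F$. Both are connected, and $H'\subset H$ after extension of constants.
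\begin{itemize}
\item[(P1)] The codimension of $H'$ in $H$ is at most $\mathrm{tr.deg}\,F/E$.
\item[(P2)] Suppose $F$ is algebraic over a field generated over $E$ by elements with $Df\in E$. Then $H'\supset[H,H]$. If these elements are constants, then $H'=H$.
\item[(P3)] If $H'=H$, every solution in $F$ of a tensor construction on the system is a constant linear combination of solutions in $E$.
\item[(P4)] The system is gauge equivalent over $E$ to one with matrix in the Lie algebra of $H$. If the original matrix lies in the Lie algebra of a connected group $G$, the gauge can be taken in $G(E)$.
\end{itemize}

Let $G=\prod G_i\subset\mathrm{GL}(\g)$ be a complex semisimple group of adjoint type, with simple factors $G_i$ and Lie algebra $\g=\bigoplus\g_i$. Let $A=\sum A_i\in\g(k)$, and assume that $Y_x=AY$ has Galois group $G$ over $k$. The $i$th factor is {\em isomonodromic\/} over $E$ if
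\begin{equation}\label{iso}
\partial_xB_i=\partial_\lambda A_i+[A_i,B_i]
\end{equation}
has a solution $B_i\in\g_i(E)$, so that $\alpha_i=A_i\,dx+B_i\,d\lambda$ is flat. It is a {\em pull-back\/} over $E$ if in addition, for some nonconstant $\xi\in E$,
\begin{equation}\label{pb}
\alpha_i=dg\,g^{-1}+g\,Q\,g^{-1}d\xi,\qquad g\in G_i(E),\quad Q\in\g_i(E),\quad D_\xi Q=0 .
\end{equation}

\head{Theorem 3} {\em Suppose that, over $k$, either no factor is isomonodromic, or all factors are isomonodromic and none is a pull-back. Then $Y_x=AY$ has Galois group $G$ over every field of every tower.}

\subsection{Systems that are not isomonodromic}

The group $J_N=G(\C[\epsilon]/\epsilon^{N+1})$ is connected and equal to its commutator subgroup. Write $y^{[N]}=\sum_{j\le N}\epsilon^j\partial_\lambda^jy/j!$, and let $H_N(E)\subset J_N$ be the Galois group of $Y_x=A^{[N]}Y$ over $E$. Call an admissible $E$ {\em good\/} if $H_0(E)=G$ and no factor is isomonodromic over $E$.

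\head{Lemma 1} {\em If $E$ is good, then $H_N(E)=J_N$ for all $N$. Otherwise there is a finite tuple $y$ in $E$, with $y_x$ in $k(y)$, such that $H_N(E')$ has codimension at least $N$ for every $N$ and every admissible $E'$ containing $y$.}

\pf Let $E$ be good. The group $H_1\subset G\ltimes\g$ maps onto $G$, so it meets $\g$ in an ideal. Suppose this ideal omits $\g_i$. Then the image of $H_1$ in $G_i\ltimes\g_i$ is a quotient of $G$, hence reductive. The system with matrix $A_i^{[1]}$, an extension of the adjoint module by itself, therefore splits. A splitting is a solution of \eqref{iso} in $\End\g_i(E)$, and its $G_i$-equivariant projection to $\g_i(E)$ is again a solution. This is excluded, so $H_1=J_1$.

For general $N$, the nilpotent algebra $\mathfrak n=\epsilon\,\g[\epsilon]/\epsilon^{N+1}$ satisfies $[\mathfrak n,\mathfrak n]=\epsilon\mathfrak n$. A subalgebra that maps onto $\mathfrak n/\epsilon\mathfrak n$ is thus all of $\mathfrak n$, and $H_N=J_N$.

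Now let $H_0(E)\neq G$. Then $H_0(E)$ preserves a subspace of $\g$ that is not an ideal. If its Lie algebra is not an ideal, take that. Otherwise take a line in a factor on which it acts trivially. This subspace corresponds to a differential submodule of $\g(E)$ that is not an ideal. Let $y$ be its affine coordinates in the Grassmannian. They satisfy a Riccati system over $k$. Over $E'$ the jet $y^{[N]}$ defines a submodule for $A^{[N]}$, so $H_N(E')$ is conjugate into the stabilizer of $y^{[N]}$. If $X\in\g$ moves $y$, then $X,\epsilon X,\dots,\epsilon^NX$ move $y^{[N]}$ in independent directions. This gives the bound.

Finally, if \eqref{iso} is solvable, let $y$ be the entries of $B_i$. Define $T$ by $\partial_\epsilon T=B_i^{[N]}T$, $T|_{\epsilon=0}=1$. By \eqref{iso}, $T_x=A_i^{[N]}T-TA_i$ modulo $\epsilon^{N+1}$. So the $i$th component of $H_N(E')$ has dimension at most $\dim G_i$, and the codimension is at least $N\dim G_i$. \fin

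\noindent{\em Proof of Theorem\/} 3, {\em first case\/}. Let $E$ be good and let $E\subset F$ be a step along $\eta$. We show that $F$ is good. If $D_\eta$ is proportional to $\partial_x$, then $H_N(F)=J_N$ by (P2), and Lemma 1 applies.

Otherwise suppose that $F$ is not good, and take $y$ in $F$ from Lemma 1. It is algebraic over some $E(f_1,\dots,f_m)$ with $D_\eta f_j\in E$. This field is stable under $D_\eta$, so
$$
E'=\overline{E(y,D_\eta y,D_\eta^2y,\dots)}
$$
has finite transcendence degree over $E$. Since $y_x$ lies in $E(y)$ and $[\partial_x,D_\eta]\in E\partial_x+ED_\eta$, the field $E'$ is also stable under $\partial_x$, hence admissible. By (P1) the codimension of $H_N(E')$ is bounded, contrary to Lemma 1. \fin

\subsection{Isomonodromic systems}

Now let $\alpha=\sum\alpha_i=A\,dx+B\,d\lambda$ be flat over $k$. We say that $\alpha$ is {\em full along $\xi$\/} over $E\ni\xi$ if $D_\xi Y=\alpha(D_\xi)Y$ has Galois group $G$ over $E$. Our original system corresponds to $\xi=\lambda$.

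\head{Lemma 2} {\em Let $\alpha$ be full along some function over $E$, and let $\xi\in E$ be nonconstant. Then either $\alpha$ is full along $\xi$, or \eqref{pb} holds with this $\xi$ for some $i$.}

\pf Let $E'=E(Y)$, $Y\in G(E')$, be the Picard--Vessiot extension for both derivations. By the hypothesis and (P1) its transcendence degree is $\dim G$, so its group is $G$. The subfield generated over $E$ by the $D_\xi$-constants of $E'$ is stable under $G$ and under both derivations. It is therefore the fixed field of a normal subgroup.

If this subgroup is $G$, then $E'$ has no new $D_\xi$-constants. It is then a Picard--Vessiot extension for $D_\xi$ alone, and $\alpha$ is full along $\xi$. Otherwise the subgroup omits some $G_i$, and the component $Y_i$ lies in an extension of $E$ by $D_\xi$-constants. By (P2) and (P4) there is $g\in G_i(E)$ with $D_\xi g=\alpha_i(D_\xi)g$. In the gauge $g$ the form $\alpha_i$ becomes $Q\,d\xi$, and flatness gives $D_\xi Q=0$. \fin

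\head{Lemma 3} {\em Let $E\subset F$ be a step along $\eta$, and let $\xi\in E$. If $\alpha$ is full along $\xi$ and $\eta$ over $E$, the same is true over $F$.}

\pf For $\eta$ this is (P2), which also covers the case $d\xi\wedge d\eta=0$. Otherwise use $\xi,\eta$ as coordinates, so that $\partial_\xi\sim D_\eta$ and $\partial_\eta\sim D_\xi$. If the assertion fails, Lemma 2 gives \eqref{pb} over $F$, that is,
$$
\partial_\eta g=\alpha_i(\partial_\eta)\,g,\qquad \partial_\xi g=\alpha_i(\partial_\xi)\,g-g\,Q .
$$
Let $R$ be the field of $\partial_\eta$-constants of $F$, and put $E^+=\overline{ER}$. The $\partial_\xi$-systems with matrices $\alpha_i(\partial_\xi)$ and $Q$ are defined over $E^+$. Over $F$ they are isomorphic and have group $G_i$. The group of their direct sum over $E^+$ is thus a connected subgroup of $G_i\times G_i$ mapping onto both factors. It is semisimple, and by (P2) it does not change over $F$.

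By (P3) and Schur's lemma, $g=c\,g_0$ with $c$ a scalar and $g_0$ defined over $E^+$. Since $\det g=1$, we get $c\in E^+$. So the $\partial_\eta$-system is trivial over $E^+$. But $E^+$ is algebraic over an extension of $E$ by $\partial_\eta$-constants, and this contradicts (P2). \fin

\subsection{K\"ahler differentials}

Lemma 3 handles the arguments $\xi$ available before a step. It remains to handle those that the step creates.

Let $F$ be admissible, and let $\dd\colon F\to\Omega_{F/\C}$ be the universal derivation. It must not be confused with the differential $d$ of functions on the bidisc. Put
$$
\omega(f)=\dd f-f_x\,\dd x-f_\lambda\,\dd\lambda .
$$
These forms span the annihilator $\N\subset\Omega_{F/\C}$ of $\partial_x,\partial_\lambda$. For $X\in F\partial_x+F\partial_\lambda$, the Lie derivative $\nabla_X=\iota_X\dd$ defines a flat connection on $\N$, with $\nabla_{\partial_x}\omega(f)=\omega(f_x)$ and $\nabla_{\partial_\lambda}\omega(f)=\omega(f_\lambda)$.

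Let $S\subset F$ be a field of functions of a single nonconstant $t\in S$, stable under $d/dt$. The forms $\dd s-(ds/dt)\,\dd t$, $s\in S$, span a submodule $\N_S\subset\N$. It vanishes if $S$ is algebraic over $\C(t)$.

For a $\g_i$-valued K\"ahler form $\beta$ write $\mathrm{curv}\,\beta=\dd\beta-\beta\wedge\beta$. For $Q\in\g_i(S)$ we have
\begin{equation}\label{curv}
\begin{gathered}
\mathrm{curv}(Q\,\dd t)=\Big(\dd Q-\frac{dQ}{dt}\,\dd t\Big)\wedge\dd t,\\
\mathrm{curv}(A_i\,\dd x+B_i\,\dd\lambda)=\omega(A_i)\wedge\dd x+\omega(B_i)\wedge\dd\lambda .
\end{gathered}
\end{equation}
The contractions of these curvatures with $X$ lie in $\g_i\otimes\N_S$ and $\g_i\otimes\N_K$ respectively.

\head{Lemma 4} {\em Let $\beta_1,\beta_2$ be $\g_i$-valued K\"ahler forms, and let $\N_0\subset\N$ be a submodule such that $\iota_X\mathrm{curv}\,\beta_j\in\g_i\otimes\N_0$ for all $X$ and $j=1,2$. Suppose that the adjoint module of the connection $X\mapsto\beta_1(X)$ is irreducible and is not a subquotient of $\N$. If $g\in G_i(F)$ and
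$$
\theta=\dd g\,g^{-1}+g\beta_2g^{-1}-\beta_1
$$
lies in $\g_i\otimes\N$, then it lies in $\g_i\otimes\N_0$.}

\pf We have $\mathrm{curv}(\beta_1+\theta)=g\,(\mathrm{curv}\,\beta_2)\,g^{-1}$. Contracting with $X$ and using $\theta(X)=0$, we get
$$
\nabla_X\theta-[\beta_1(X),\theta]=\iota_X\big(g\,(\mathrm{curv}\,\beta_2)\,g^{-1}-\mathrm{curv}\,\beta_1\big)\in\g_i\otimes\N_0 .
$$
Through the Killing form, $\theta$ thus defines a morphism from the adjoint module to $\N/\N_0$. By hypothesis this morphism is zero. \fin

\head{Lemma 5} {\em Let $C\subset F_0\subset F$ be algebraically closed fields, and let $t\in F\setminus C$. Suppose that $dY/dt=QY$ has a nontrivial Galois group over $\overline{C(t)}$. If an invertible matrix $h$ over $F$ satisfies $\dd h=Qh\,\dd t$ in $\Omega_{F/F_0}$, then $t$ and the entries of $h$ lie in $F_0$.}

\pf The equation shows that $h$ is algebraic over $F_0(t)$. If $t\notin F_0$, then $h$ is a fundamental matrix over $\overline{F_0(t)}$, where $F_0$ consists of constants. This contradicts (P2). \fin

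\noindent{\em Proof of Theorem\/} 3, {\em second case\/}. We prove by induction that, over each field of a tower, $\alpha$ is full along every nonconstant element of that field. Over $k$ this follows from Lemma 2. Assume it for $E$, and let $F$ be the next field. By Lemma 3, over $F$ the form $\alpha$ is full along every nonconstant element of $E$.

First we show that no adjoint module $\g_i(F)$ is a subquotient of $\N$. Let $k=E_0\subset\dots\subset E_m=F$ be the tower, where $E_j\subset E_{j+1}$ is a step along $\eta_j$. Filter $\N$ by the spans of the sets $\omega(E_j)$. The first term is $\N_K$, which is spanned by $\partial_\lambda$-horizontal elements. Each later quotient is spanned by classes $\omega(f)$ with $D_{\eta_j}f\in E_j$, and these are $D_{\eta_j}$-horizontal. Every irreducible subquotient of $\N$ is therefore trivial for $D_x$ or for some $D_{\eta_j}$. Since $x,\eta_j\in E$, it is not $\g_i(F)$.

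Suppose now that $\alpha$ is not full along some $\xi\in F$. Then \eqref{pb} holds over $F$, and $\xi_\lambda\ne0$ because $\alpha$ is full along $x$. Let $R$ be the field of $D_\xi$-constants of $F$. Apply Lemma 4 with
$$
\beta_1=A_i\,\dd x+B_i\,\dd\lambda,\qquad\beta_2=Q\,\dd\xi,\qquad\N_0=\N_K+\N_R .
$$
In $\Omega_{F/KR}$ it gives $\dd g=B_i\,g\,\dd\lambda$. By Lemma 5 with $C=K$, both $\lambda$ and $g$ are algebraic over $KR$.

Realize the finitely many elements involved as analytic functions on a small domain with coordinates $(x,\xi)$. Elements of $K$ depend only on $x$, and elements of $R$ only on $\xi$. For generic $x_0$, the functions $\lambda_0=\lambda(x_0,\xi)$ and $g_0=g(x_0,\xi)$ are then algebraic over $R$, so we may regard them as defined over $R$. Restricting \eqref{pb} to $x=x_0$ gives
$$
B_i(x_0,\lambda_0)\,d\lambda_0=dg_0\,g_0^{-1}+g_0\,Q\,g_0^{-1}d\xi .
$$
Replace $\xi,g,Q$ by $\lambda_0,\ gg_0^{-1},\ B_i(x_0,\lambda_0)$. Then \eqref{pb} still holds, and $Q$ is now algebraic over $\C(\xi)$.

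By \eqref{curv}, Lemma 4 now applies with $\N_0=\N_K$. It gives $\dd(g^{-1})=Q\,g^{-1}\dd\xi$ in $\Omega_{F/k}$. The system $dY/d\xi=QY$ is nontrivial over $\overline{\C(\xi)}$, since $\alpha_i$ is nontrivial over $F$. By Lemma 5, $\xi$ and $g$ are defined over $k$. So the $i$th factor is a pull-back over $k$, a contradiction. \fin

\section{The $\Psi$-function and algebraic curves}

\subsection{Fixed and movable points}

Let $V$ be the differential module of \eqref{L} over $(k,\partial_x)$. It is given by the companion matrix, which has entries in $K[\lambda]$. The {\em exponent\/} of a rank one module $y_x=wy$ is $w$, taken modulo logarithmic derivatives.

We shall use the following observation twice. Let $V_0$ be the module of an equation $\widehat L_0\Psi=\nu\Psi$, and let $\lambda=p(\nu)$.
\begin{itemize}
\item[($*$)] A nonzero morphism $V_0\to V$ with matrix over $K[\nu]$ gives a nonzero $\widehat S\in K[\partial]$ with $\widehat L\widehat S=\widehat S\,p(\widehat L_0)$.
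\end{itemize}
To get $\widehat S$, write the first row of the matrix as $\sum s_{ij}\,\nu^j\partial^i$ and put $\widehat S=\sum s_{ij}\,\partial^i\widehat L_0^j$. The identity holds on all eigenfunctions of $\widehat L_0$, hence as an identity of operators.

A point $\lambda=\gamma\in K\cup\{\infty\}$ is {\em fixed\/} if $\gamma\in\C\cup\{\infty\}$, and {\em movable\/} otherwise. At each point, $k$ embeds in the field of Puiseux series over $K$.

At a fixed point $\partial_x$ does not lower the order of a series. Logarithmic derivatives therefore have no pole, and the polar part of an exponent is well defined. If the matrix of a system has no pole there, neither has the exponent of a rank one submodule, as one sees by choosing a generator of order zero.

At $\lambda=\infty$ put $z=\lambda^{1/n}$. The Riccati equation for $\Psi'/\Psi$ has the usual recursive solution
\begin{equation}\label{w}
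w(z)=z+O(z^{-1})\in K((z^{-1})).
\end{equation}
Thus $V$ becomes the direct sum of $n$ pairwise nonisomorphic lines with exponents $w(\zeta z)$, $\zeta^n=1$. The formal monodromy $\tau\in\mathrm{Gal}(k/K(\lambda))$ permutes them cyclically.

\head{Lemma 6} {\em At a movable point $\gamma$, the module $V$ has a fundamental matrix invertible over $K[[\lambda-\gamma]]$, and all $\partial_x$-constants of the Puiseux field lie in $K[[\lambda-\gamma]]$. The field of definition of any submodule of $V$ or of $\End V$ has the form $K(\Gamma)$, where $\Gamma$ is a complex curve covering the $\lambda$-line.}

\pf We have $\partial_x\sum c_j(\lambda-\gamma)^j=\sum\big(c_{j-1}'-j\gamma'c_j\big)(\lambda-\gamma)^{j-1}$ with $\gamma'\ne0$. This determines a fundamental matrix recursively from $c_0=1$. It also shows that a constant contains no power $j\notin\mathbb Z_{\ge0}$: consider the least such $j$.

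A submodule of a trivial module is spanned by horizontal vectors. So every submodule in question is defined over $K((\lambda-\gamma))$, and its field of definition ramifies only over fixed points. A covering of the line branched only over complex points is defined over $\C$. \fin

\subsection{Decomposition of the spectral problem}

Let $W\subset V$ be an irreducible submodule, of rank $r$. At $\infty$ every submodule is a sum of some of the $n$ lines. The modules $\tau^jW$ are irreducible, so any two are equal or have no line in common. Hence the lines of $W$ correspond to a coset of the group of $r$th roots of unity. After renaming $z$, they correspond to that group itself. Moreover, $V$ is the direct sum of the $n/r$ modules $\tau^jW$, and these are all its irreducible submodules. This recovers the semisimplicity proved in \cite{BEG}, and part (i) below is their criterion in our setting.

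The Galois group of $W$ is connected and irreducible, hence reductive. Let $\g=\g_1\oplus\dots\oplus\g_l$ be its derived Lie algebra. By (P4) and the theory of highest weights, $W$ has a basis in which its matrix is a scalar plus some $A\in\g(k)$, with $\g$ defined over $\C$. Correspondingly $W=W_1\otimes\dots\otimes W_l$ up to a factor of rank one.

\head{Proposition 1} {\em {\rm(i)} If $r=1$, then $\widehat L$ is finite-gap. {\rm(ii)} If $r\ge2$, then either $l=1$, or $l=2$, $r=4$ and $\tau^{n/4}$ interchanges the two factors.}

\pf (i) The field of definition $K(\Gamma)$ of $W$ has one point over $\lambda=\infty$, with local parameter $z^{-1}$. Take $\mu\in\C(\Gamma)$ whose order there is prime to $n$. The endomorphism of $V$ acting on each conjugate $\sigma W$ as $\sigma\mu$ is horizontal and defined over $K(\lambda)$. By Lemma 6 it has no movable poles. After multiplying $\mu$ by a nonzero element of $\C[\lambda]$, it is polynomial in $\lambda$. By ($*$) it gives an operator commuting with $\widehat L$. By \eqref{w} the order of this operator is the order of the pole of $\mu$, which is prime to $n$.

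(ii) We compare exponents at $\infty$, in the manner of Katz \cite{Ka}. There the Galois group of $W$ is a torus, so each $W_i$ splits into lines. Taking the coefficients of $z$ in the exponents, we write the $r$th roots of unity, without repetitions, as $c+S_1+\dots+S_l$, where $|S_i|=\operatorname{rank}W_i\ge2$.

For distinct $a,b\in S_i$, the unit circle and its translate by $a-b$ then have at least $r/|S_i|$ common points. So $r/|S_i|\le2$ for every $i$. If $l\ge2$, this forces $l=2$ and $r=4$. The differences in $S_1$ and $S_2$ are then the two pairs of opposite sides of a square, and the quarter turn $\tau^{n/4}$ interchanges them. \fin

For $r\ge2$ put $\A=\End W_1\subset\End W\subset\End V$ and $\rho=\operatorname{rank}W_1$. The algebra $\A$ has $ln/r=n/\rho$ conjugates over $K(\lambda)$, and $\tau$ permutes them transitively. So its field of definition $K(\Gamma)$ has a single point over $\lambda=\infty$, which we also call $\infty$, and
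$$
\ord_\infty z=-1/\rho .
$$
At this point $\A$ is a sum of lines with exponents $cz+O(1)$, $c\in\C$, and not all $c$ vanish.

\subsection{The covering}

From now on we assume (a) of Theorem 2, and that $\widehat L$ is not finite-gap. Then $V$ has a nonzero horizontal vector over some field $F$ of a tower. We take for $W$ a summand in which this vector has a nonzero component.

\head{Proposition 2} {\em There are a compact complex curve $\mathcal C$, a traceless meromorphic connection $\mathcal Y$ of rank $\rho$ on $\mathcal C$, and a nonconstant map $\phi\colon\Gamma\to\mathcal C$ defined over $K$, with $\phi_x\ne0$, such that $\A\cong\phi^*\End\mathcal Y$ over $K(\Gamma)$ as algebras with connection. The connection $\mathcal Y$ stays irreducible on every finite covering of $\mathcal C$.}

\pf Over $F$ the Galois group of $W$ fixes a nonzero vector, so its image in the adjoint group $G$ is a proper subgroup. If $l=2$, the two factors are conjugate, so they are isomonodromic, or pull-backs, simultaneously. Theorem 3 therefore gives \eqref{pb} over $k$ for $i=1$.

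Here $\xi_x\ne0$, since the $x$-system is nontrivial. Also $\xi_\lambda\ne0$. Otherwise $\A$ would have a matrix over $K$, contrary to the form of its exponents at $\infty$. Thus $k=\overline{K(\xi)}$, and the $D_\xi$-constants of $k$ form the field $R=\overline{\C(\xi)}$. The system $dY/d\xi=QY$ has group $G_1$ over $R$, because by (P4) a smaller group would make the group of the $x$-system smaller. By (P2), $\alpha_1$ is full along $x$ over $k$. Hence $\g_1(k)$ is not a subquotient of the module $\N=\N_K$ of the field $k$.

The form $\alpha_1$ equips the algebra $\A$ with a flat connection. Its $\lambda$-part is determined by its $x$-part. Indeed, two choices differ by the commutator with a traceless $\partial_x$-horizontal element, which vanishes by Schur's lemma. So every $\sigma\in\mathrm{Gal}(k/K(\Gamma))$ preserves this connection. Consequently \eqref{pb} also holds with $\sigma\xi$ in place of $\xi$, and with some $\widetilde Q$ algebraic over $\C(\sigma\xi)$.

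Let $h\in G_1(k)$ be the gauge between the two presentations. Apply Lemma 4 to $Q\,\dd\xi$ and $\widetilde Q\,\dd\sigma\xi$, with $\N_0=0$. It gives $\dd h=Qh\,\dd\xi$ in $\Omega_{k/\sigma R}$. By Lemma 5, $\xi\in\sigma R$. Thus $\sigma R=R$.

The $D_\xi$-horizontal elements of $\A$ form a matrix algebra $\A_R$ over $R$, with connection $\mathrm{ad}\,Q$, and it is stable under all $\sigma$. If $\sigma$ is the identity on $R$, it acts on $\A_R$ by a horizontal inner automorphism, hence trivially by Schur's lemma. By Galois descent, $\A_R$ comes from a central simple algebra with connection over $R_0=R\cap K(\Gamma)$, and $R$ is algebraic over $R_0$.

For nonconstant $t\in R_0$, linear disjointness of $R$ and $K$ gives $[R_0:\C(t)]\le[K(\Gamma):K(t)]<\infty$. So $R_0=\C(\mathcal C)$ for a curve $\mathcal C$. By Tsen's theorem the descended algebra is a matrix algebra. Its connection is then that of $\End\mathcal Y$ for a traceless $\mathcal Y$. The inclusion $KR_0\subset K(\Gamma)$ defines $\phi$. The last assertion holds because $W_1$ is irreducible over $k$. \fin

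\section{Classification of the coverings}

\subsection{The zeros of $\phi_x$}

Call a point $t\in\mathcal C(\C)$ singular if $\End\mathcal Y$ is nontrivial over the formal Laurent series at $t$. Give it the weight
$$
\delta_t=1-\frac1m\qquad\text{or}\qquad\delta_t=1+\kappa .
$$
The first formula is for a regular singularity whose monodromy has order $m\in\{2,3,\dots,\infty\}$. The second is for an irregular one with largest slope $\kappa$. This slope is the same for $\mathcal Y$ and $\End\mathcal Y$, because $\mathcal Y$ is traceless. At all other points of $\mathcal C(K)$ put $\delta_t=0$.

The derivation $\partial_x$ preserves all local rings of $K(\Gamma)$. So $\phi_x$ is a nonzero regular section of $\phi^*T\mathcal C$. For $\Pt\in\Gamma(K)$ with ramification index $e$, put
$$
\varepsilon_\Pt=\ord_\Pt\phi_x-e\,\delta_{\phi(\Pt)} .
$$
When $\phi(\Pt)$ is singular, let $\varphi$ denote the composition of $\phi$ with a complex local coordinate at $\phi(\Pt)$.

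\head{Lemma 7} {\em
\begin{itemize}
\item[(i)] If a movable point lies over a singular one, the singularity is regular and $m$ divides $e$.
\item[(ii)] For $\Pt\ne\infty$ we have $\varepsilon_\Pt\ge0$. At a fixed point over a regular singularity, $\varepsilon_\Pt\ge e/m$. At a finite point over an irregular one, $\partial_x\varphi^{-\kappa}$ has no pole.
\item[(iii)] The point $\infty$ lies over an irregular singularity. There $\partial_x\varphi^{-\kappa}\sim cz$ with $c\in\C^\times$, and $\varepsilon_\infty=-1/\rho$.
\end{itemize}}

\pf (i) By Lemma 6, $\A$ has a $\partial_x$-horizontal basis over $K((\lambda-\gamma))$. In this basis the matrix of the $\lambda$-connection is $\partial_x$-constant, so it has no pole. Hence the pull-back of $\End\mathcal Y$ by a map of local degree $e$ is formally trivial, which is the assertion.

(ii) Over nonsingular points there is nothing to prove. At a movable point over a singular one, $\ord\varphi_x=e-1\ge e(1-1/m)$ by (i). At a fixed point $\ord\varphi_x\ge e$, which settles the regular singularities.

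At an irregular singularity, $\End\mathcal Y$ has, over the Puiseux field, a rank one submodule of slope $\kappa$. The exponent of its pull-back is asymptotic to a nonzero complex multiple of $\partial_x\varphi^{-\kappa}$, and
$$
\ord_\Pt\partial_x\varphi^{-\kappa}=\ord_\Pt\varphi_x-e(1+\kappa)=\varepsilon_\Pt .
$$
At a finite fixed point the matrix of $\End V$ has no pole, so this order is nonnegative.

(iii) If $\phi(\infty)$ were not irregular, the $x$-matrix of $\phi^*\End\mathcal Y$ would have no pole at $\infty$ in a suitable basis. For a regular singularity this holds because $\varphi_x/\varphi$ has no pole. But some exponent of $\A$ has a pole there. So $\phi(\infty)$ is irregular. Among the formal constituents of $\End\mathcal Y$, those of slope $\kappa$ pull back to exponents of least order. These must therefore be $cz+O(1)$ with $c\ne0$. \fin

Let $N=\deg\phi$, and let $\chi(\mathcal C)$ be the Euler characteristic of $\mathcal C$. The section $\phi_x$ has $N\chi(\mathcal C)$ zeros, so
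\begin{equation}\label{count}
N\Delta+\sum_{\Pt\ne\infty}\varepsilon_\Pt=\frac1\rho,\qquad\text{where}\quad\Delta=\sum_t\delta_t-\chi(\mathcal C).
\end{equation}

\subsection{Two rigid connections}

We use the following result \cite[Theorems 4.7, 4.10]{BE}, \cite[\S\,3.1--3.2]{Ar}. Let $\mathcal Y$ be an irreducible connection of rank $\rho$ on $\mathbb P^1\setminus S$, and let $h_t$ be the dimension of its algebra of formal endomorphisms at $t$. Then
\begin{equation}\label{rig}
(2-|S|)\,\rho^2-\sum_{t\in S}\big(\mathrm{Irr}_t\End\mathcal Y-h_t\big)\le2 .
\end{equation}
If equality holds, $\mathcal Y$ is determined up to isomorphism by its formal types.

Suppose $\mathcal Y$ has slope $j/\rho$ at $t=\infty$, with $j$ prime to $\rho$. Then it is formally irreducible there, $h_\infty=1$, and $\mathrm{Irr}_\infty\End\mathcal Y=j(\rho-1)$. Its formal type is induced from a rank one module over $\C((t^{-1/\rho}))$. It is therefore determined by its determinant and its exponential factor $\exp q$, where $q$ is a polynomial in $t^{1/\rho}$ without constant term.

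\head{Lemma 8} {\em Let such a connection $\mathcal Y$ have trivial determinant.
\begin{itemize}
\item[(i)] If $S=\{\infty\}$ and $j=\rho+1$, then $\mathcal Y$ is the connection of $\Pi(d/dt)\,\F=t\,\F$, where the polynomial $\Pi$ has degree $\rho$ and no term of degree $\rho-1$. If $q$ is a monomial, so is $\Pi$.
\item[(ii)] If $S=\{0,\infty\}$, the singularity at $0$ is regular, and $j=1$, then after rescaling $t$ it is the connection of $\prod_{i=1}^\rho(t\,d/dt-b_i)\,\F=t\,\F$.
\end{itemize}}

\pf (i) Equality holds in \eqref{rig}, so it suffices to match $q$. Invert the series $v=q'(t)$, and let $\Pi(v)$ be the polynomial part of $t(v)$. The roots of $\Pi(v)=t$ are the branches of $q'(t)+O(t^{-1})$, and so are the formal logarithmic derivatives of $\F$. Since the determinant is trivial, $q'$ has no constant term. The roots therefore sum to zero, and the equation for $\F$ also has trivial determinant.

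(ii) Here \eqref{rig} reads $h_0\le\rho$. So the monodromy at $0$ is a cyclic matrix, determined up to conjugacy by its eigenvalues $e^{2\pi\sqrt{-1}\,b_i}$, and equality holds. The same applies to the stated equation, whose determinant is trivial because $\sum b_i\in\mathbb Z$. Rescaling $t$ matches $q$. \fin

\subsection{The three coverings}\leavevmode

\head{Proposition 3} {\em The curve $\Gamma$ is rational. For a suitable coordinate $\mu\in\C(\Gamma)$ with pole at $\infty$, the module $W_1$ is, up to a factor of rank one, the module of $\F(t)$ in one of the following cases, where $a,f\in K$ and $a\ne0$:
\begin{itemize}
\item[(I)] $\F$ is as in Lemma {\rm 8(i)} and $t=a\mu+f$;
\item[(II)] $\F$ is as in Lemma {\rm 8(ii)} and $t=a\mu$;
\item[(III)] $\F$ is as in Lemma {\rm 8(i)} with monomial $\Pi$, and $t=(a\mu+f)\,\mu^{-\rho/(\rho+1)}$, $f\neq0$.
\end{itemize}}

\pf At $\infty$ we have $e\kappa\equiv1/\rho$ modulo $\mathbb Z$, by Lemma 7(iii). A slope of a connection of rank $\rho$ has denominator at most $\rho$. So the slope at $\phi(\infty)$ is $j/\rho$ with $j$ prime to $\rho$, and every irregular point has weight at least $1+1/\rho$.

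By \eqref{count}, $\Delta\le1/\rho$. Hence $\mathcal C=\mathbb P^1$ and there is only one irregular point, which we place at $t=\infty$. Then
$$
\Delta=\frac j\rho-1+\sum\Big(1-\frac1m\Big),
$$
where the sum is over the regular singular points. If there were two or more, \eqref{count} would force $N=1$, $m=2$ at each of them, and $\varepsilon_\Pt=0$ for all $\Pt\neq\infty$. But their preimages would then be fixed, with $\varepsilon_\Pt\ge1/2$. So there is at most one.

At nonsingular points the monodromy of $\mathcal Y$ is a scalar $\rho$th root of unity. We remove it by multiplying solutions by the $\rho$th root of a polynomial. This preserves $\End\mathcal Y$ and the triviality of the determinant.

If there is no finite singular point, \eqref{rig} gives $j\ge\rho+1$. Then \eqref{count} gives $j=\rho+1$ and $N=1$. This is case (I).

Let there be one, at $t=0$, of order $m$. If $m$ is finite, pull $\mathcal Y$ back by $t=s^m$ and remove the scalar monodromy at $0$. The resulting connection $\widetilde{\mathcal Y}$ is irreducible and singular only at $\infty$, where $\mathrm{Irr}\End\widetilde{\mathcal Y}=jm(\rho-1)$. By \eqref{rig}, $jm\ge\rho+1$. Thus
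$$
\Delta=\frac j\rho-\frac1m>0,\qquad\text{and}\quad\Delta\ge\frac1{\rho m}\quad\text{if $m$ is finite}.
$$

Suppose some zero of $\phi$ is fixed. Then \eqref{count} and Lemma 7(ii) give $N\Delta+1/m\le1/\rho$. Since $\Delta+1/m=j/\rho$, we get $N=j=1$. This is case (II).

Suppose all zeros are movable. Then $m$ is finite and divides $N$. By \eqref{count},
$$
N=m,\qquad jm=\rho+1,\qquad\varepsilon_\Pt=0\quad(\Pt\ne\infty).
$$
So $\phi$ has a single zero $\gamma$, of order $m$, and $\widetilde{\mathcal Y}$ is as in Lemma 8(i). The poles of $\phi$ are fixed, so the class of $m(\gamma-\infty)$ is a complex point of the Jacobian of $\Gamma$. Then so is the class of $\gamma-\infty$. As $\gamma$ is movable, $\Gamma$ has genus zero.

At a finite pole of order $e$, the condition $\varepsilon_\Pt=0$ makes $ej/\rho$ an integer, so $\rho$ divides $e$. On the other hand, the finite poles have total order at most $m-1\le\rho$. If there are none, $s=\phi^{1/m}$ is linear in $\mu$, and we have case (I) for $\widetilde{\mathcal Y}$. Otherwise $m=\rho+1$, $j=1$, and there is one finite pole, of order $\rho$. Place it at $\mu=0$. Then $\phi=(a\mu+f)^{\rho+1}\mu^{-\rho}$ and $q$ is a monomial. This is case (III) for $\widetilde{\mathcal Y}$. \fin

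\subsection{End of the proof of Theorem 2}

We first find the dependence on $x$. Let $\kappa$ be the slope of $\F$. By Lemma 7(iii), $\partial_xt^\kappa\sim c\,\mu^{1/\rho}$ as $\mu\to\infty$, with $c\in\C^\times$.

In case (I) this says $(a\mu+f)^{1/\rho}(a_x\mu+f_x)\sim c_1\mu^{1/\rho}$ with $c_1\in\C^\times$. So $a$ and $f_x$ are nonzero constants. The equation $\Pi(f_x^{-1}\partial)\Psi=(a\mu+f)\Psi$ is of type (A).

In case (II) it says that $\partial_xa^{1/\rho}$ is a nonzero constant. After a translation of $x$ we have $a=a_0x^\rho$. The equation $\prod(\rho^{-1}x\partial-b_i)\Psi=a_0x^\rho\mu\Psi$ is of type (B) once $\Psi$ is multiplied by a power of $x$.

In case (III) we have $t^\kappa=(a\mu+f)^{(\rho+1)/\rho}/\mu$. Lemma 7(ii) at $\mu=0$ gives $f_x=0$. The condition at $\infty$ gives, after a translation, $a=a_0y$ with $y=x^{\rho/(\rho+1)}$. Then $\partial_y^\rho\Psi$ is a nonzero constant multiple of $(a_0y\mu+f)\Psi$. By \eqref{Cy} this is type (C), up to the factor $x^{\beta_0}$.

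Thus, up to a factor of rank one, $W_1$ is the module of $\widehat L_0\Psi=\nu\Psi$, where $\widehat L_0$ is of type (A), (B) or (C) and $\nu$ is an affine coordinate on $\Gamma$. If $l=1$, the same holds for $W$.

Let $l=2$, so that $\rho=2$. The automorphism $\tau^{n/4}$ acts on $\Gamma$ as an involution fixing $\infty$. Shifting $\nu$, we get a coordinate $\mu$ on which it acts by $\mu\mapsto-\mu$. Then $W_1$ and $W_2$ correspond to $\psi''=(u\pm\mu)\psi$, with $u$ from \eqref{pot}. By \eqref{prod}, $W$ corresponds to the operator (D) with the new parameter $\nu=-4\mu^2$.

In both cases we now have $W\cong V_0\otimes\ell$. Here $\ell$ has rank one, and $V_0$ is the module of $\widehat L_0\Psi=\nu\Psi$ for one of (A)--(D), of order $r$. The module $W$ is defined over $K(\nu)$. Since $\lambda\in\C(\nu)$ has no finite poles, $\lambda=p(\nu)$ is a polynomial. It remains to remove $\ell$.

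By Schur's lemma $\mathrm{Hom}(V_0,W)$ has exactly one submodule of rank one, so this submodule is defined over $K(\nu)$. Generate it by an $n\times r$ matrix $h$ with coprime entries in $K[\nu]$. If $M$ and $M_0$ are the companion matrices of $V$ and $V_0$, then
$$
h_x-Mh+hM_0=\varrho\,h ,
$$
and $\varrho\in K[\nu]$ by coprimality. At $\nu=\infty$ the module $\mathrm{Hom}(V_0,V)$ splits into lines. So $\varrho$ is the difference of an exponent of $V_0$ and an exponent of $V$, plus $v_x/v$ for some Puiseux series $v$.

By \eqref{w}, and because $r\ge2$, each of these exponents has the form $c\,\nu^{1/r}+o(1)$. The polynomial $\varrho$ is therefore $O(\nu^{1/r})$, so it lies in $K$. Comparing constant terms gives $\varrho=v_0'/v_0$, where $v_0\in K$ is the leading coefficient of $v$. Hence $h/v_0$ is a morphism $V_0\to V$ with matrix over $K[\nu]$. By ($*$), $\widehat L\widehat S=\widehat S\,p(\widehat L_0)$ with $0\ne\widehat S\in K[\partial]$. \fin

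\section{Examples}

\noindent{\sc Example 1.} For the third order problem $\Psi'''+u\Psi'+v\Psi=\lambda\Psi$ studied in \cite{Br}, we must have $r=3$ and $\deg p=1$. Apart from the finite-gap operators, the integrable ones are, up to shifts of $x$ and $\lambda$, exactly the Darboux transforms of
$$
\partial^3+b\,\partial+a\,x,\qquad
\partial^3+\frac{a}{x^2}\,\partial+\frac{b}{x^3},\qquad
\partial^3+\frac{7}{16\,x^2}\,\partial-\frac{7}{16\,x^3}+\frac{a}{x^{3/4}} .
$$
The last operator has the eigenfunctions $x^{1/4}\F\big(\lambda^{1/4}(x^{3/4}-a/\lambda)\big)$, where $\F'''=\frac{64}{27}\,t\,\F$.

\medskip
{\sc Example 2.} Let $u$ be an entire Schr\"odinger potential that is not finite-gap and has a nonzero representable $\Psi$. Then $u$ is linear.

Indeed, comparing coefficients in $\widehat L\widehat S=\widehat S(\partial^2-u_0)$ gives $u=u_0-2(\ln\mathcal W)''$. Here $u_0$ is from \eqref{pot} and $\mathcal W$ is the Wronskian of $\ker\widehat S$. This kernel is spanned by generalized eigenfunctions of $\partial^2-u_0$, so $\ln|\mathcal W|\le C|x|^{3/2}$ for large $x$ in the cut plane. If $U''=u$, it follows that $-\mathrm{Re}\,U\le C'|x|^3$ for large $x$. By the Borel--Carath\'eodory inequality, $U$ is a polynomial of degree at most three.

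The potentials $x^2$, $e^{2x}$ and $\cos2x$ are not finite-gap, since the highest power of $u$ in a stationary KdV equation cannot cancel. So the parabolic cylinder, Bessel and Mathieu functions, as functions of both argument and spectral parameter, are not representable.

\medskip
{\sc Example 3.} Let $u$ solve the first Painlev\'e equation $u''=3u^2+4x$. The Schr\"odinger equation is then compatible with
\begin{equation}\label{PI}
\Psi_\lambda=b\,\Psi_x-\tfrac12\,b_x\Psi,\qquad b=\lambda-\tfrac12\,u .
\end{equation}
This gives a system in $\lambda$ with polynomial coefficients and slope $5/2$ at infinity. So the argument of \S\,3.2 yields no obstruction here.

The potential is not finite-gap. Otherwise the two lines of $V$ would be algebraic in $\lambda$ and, being nonisomorphic, invariant under \eqref{PI}. They would then be single-valued in $\lambda$, contrary to $w\sim\sqrt\lambda$. Hence $V$ is irreducible, and its traceless $\lambda$-system is unique. The slope of this system is therefore preserved by Darboux transformations over $K$. For the potentials \eqref{pot} the formulas of \S\,2.3 give slope at most $3/2$. By Theorem 2, no nonzero $\Psi$ is representable.

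This example also marks the limit of the theorem. The ratio $f$ of two independent common solutions satisfies $f_\lambda=b\,f_x$, and $f_x^{-1/2}$ is an eigenfunction. So the list in Theorem 2 would grow if \eqref{op} were allowed for vector fields whose first integral $\xi$ has not already been constructed.

\end{document}
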